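\documentclass[a4paper,11pt]{amsproc}
\usepackage{fullpage,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hJ}{\widehat{J}}
\newcommand{\tPhi}{\widetilde{\Phi}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[]{Radial limits of unified WRT invariants\\ of surgeries on torus knots}
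\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habiro's series for the unified WRT invariant of the Brieskorn sphere $\Sigma(s,t,stp-1)$, a surgery on the torus knot $T(s,t)$, terminates at roots of unity and also converges in the unit disc. For the trefoil, Matsusaka split it into two halves, the first of which tends to the WRT invariant. We extend this splitting to all torus knots, using string functions of level $st$, and we determine the radial behaviour of the whole series at every root of unity $\zeta$. According to the sign of an explicit rational number $\kappa(\zeta)$, the series is asymptotic to its Taylor series at $\zeta$, or has a finite limit but a different expansion, or grows exponentially. All three cases occur. A constant ratio other than $1$ between the two expansions, such as Hikami's factor $1/2$, occurs only for the Poincar\'e sphere.
\end{abstract}

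\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The Witten--Reshetikhin--Turaev (WRT) invariant assigns to a closed oriented $3$-manifold one number for each root of unity. For a Brieskorn homology sphere $\Sigma(p_1,p_2,p_3)$, these numbers can be collected into a single $q$-series in two ways. Lawrence--Zagier~\cite{LZ} and Hikami~\cite{Hik05} recover them from radial limits of the false theta function
\[
 \tPhi_{(p_1,p_2,p_3)}(\tau)=\sum_{n\ge1}\chi(n)\,q^{\frac{n^2}{4p_1p_2p_3}}.
\]
Here $\e(x)=e^{2\pi ix}$ and $q^\alpha=\e(\alpha\tau)$ with $\im\tau>0$. The odd function $\chi$ is given by
\[
 \chi(n)=-\eps_1\eps_2\eps_3\quad\text{if}\quad n\equiv p_1p_2p_3\Big(1+\sum_{j=1}^3\frac{\eps_j}{p_j}\Big)\pmod{2p_1p_2p_3},\quad \eps_j\in\{\pm1\},
\]
and $\chi(n)=0$ otherwise. Habiro~\cite{Habiro}, on the other hand, attaches to every integral homology sphere $M$ a series $I_M(q)$ which terminates at each root of unity and there equals the WRT invariant.

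The Poincar\'e sphere shows that the relation between the two is subtle. With the notation $(x)_n=\prod_{j=0}^{n-1}(1-xq^j)$, we have
\begin{equation}\label{Poincare}
 1+q(1-q)I_{\Sigma(2,3,5)}(q)=\sum_{n\ge0}q^n(q^n)_n .
\end{equation}
This series also converges for $|q|<1$, where Hikami~\cite{Hik07} identified it with $-q^{-1/120}\tPhi_{(2,3,5)}(\tau)$. It follows that its value at a root of unity is only half of its radial limit.

\subsection{Main results}

We compare values and radial limits for all torus knots. Throughout, $2\le s<t$ are coprime integers, $p\ge1$, and
\[
 k=st,\qquad K=k+2,\qquad g=2p+1,\qquad r=kp-1 .
\]
Thus $kg=2r+K$, $pK=r+g$ and $K<2r$. Let $J_n(q)\in\Z[q]$ be the colored Jones polynomial of $T(s,t)$, as given in \eqref{Morton}. Habiro's cyclotomic expansion
\begin{equation}\label{cyclotomic}
 J_n(q)=\sum_{j\ge0}C_j(q)\,(q^{1+n})_j(q^{1-n})_j
\end{equation}
defines elements $C_j\in\Z[q^{\pm1}]$. The sphere $M=\Sigma(s,t,r)$, suitably oriented, is a surgery on this knot, and the surgery formula of \cite{Habiro} (see also \cite{Hik07}) reads
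\begin{equation}\label{defH}
\begin{split}
 H(q)&:=(1-q)I_M(q)=\sum_{n\ge0}C_n(q)W_n(q),\\
 W_n(q)&:=(q^{n+1})_{n+1}\sum_{n=n_p\ge\cdots\ge n_1\ge0}\ \prod_{i=1}^{p-1}q^{n_i(n_i+1)}\qbin{n_{i+1}}{n_i},
\end{split}
\end{equation}
where $\qbin{n}{j}=(q)_n/((q)_j(q)_{n-j})$. Our proofs take \eqref{defH} as the definition of $H$. The other homology spheres obtained by non-trivial surgery on $T(s,t)$ are the $\Sigma(s,t,kp+1)$, and their series do not converge in the disc (Remark~\ref{othersign}).

Fix a root of unity $\zeta=\e(h/N)$ with $N\ge1$ and $\gcd(h,N)=1$. All limits and asymptotic expansions are taken along
\[
 \tau=\frac hN+\frac{iy}{2\pi},\qquad q=\zeta e^{-y},\qquad y\to0+ .
\]
The polynomial $W_n$ vanishes at $\zeta$ to order at least $\lfloor (n+1)/N\rfloor$, so \eqref{defH} also defines a formal Taylor series $H_\zeta(y)$. Its constant term $H(\zeta)$ is $1-\zeta$ times the WRT invariant.

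For the trefoil, $C_n=q^n$, and $H$ is the first of five families $H_p^{(1)},\dots,H_p^{(5)}$ studied by Matsusaka~\cite{Mat}. For $p\ge2$ he wrote $H$ as a sum of two halves and proved that the first tends to $H(\zeta)$ for $\zeta=\e(1/N)$. He stated that the second diverges in general, without determining at which roots of unity it does so. Our first theorem extends the splitting to every torus knot.

\begin{theorem}\label{thmA}
The series $H(q)$ converges locally uniformly for $|q|<1$. Put $\Delta=\frac14\big(p+k+\frac kr-\frac{(s+t)^2}{k}\big)$. Then
\[
 H(q)=\tfrac12\,q^{-\Delta}\big(\cA(\tau)+\cB(\tau)\big),\qquad
 \cB(\tau)=\sum_{v\in\Z}\sgn(v)\,b_{K-2v}(\tau)\,\psi_{v+1}(\tau)\,q^{\frac{(2rv-K)^2}{4Kgr}} .
\]
Here $\cA=-\tPhi_{(s,t,r)}$, except that $\cA=-\tPhi_{(2,3,5)}-2q^{1/120}$ for the Poincar\'e sphere. The function $b_L$ is the difference \eqref{defb} of two string functions of level $k$, and $\psi_\mu$ is the theta function \eqref{defpsi}. At every root of unity, $\frac12q^{-\Delta}\cA\sim H_\zeta(y)$.
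\end{theorem}

The second half is governed by the following number.

\begin{definition}\label{defkappa}
Put $\omega(L,m)=\frac{L^2}{4K}-\frac{m^2}{4k}-\frac18$. A pair of integers $(L,m)$ is \emph{admissible} if $0<m<L<K$, the difference $L-m$ is odd, and
\begin{equation}\label{condm}
 s\nmid m,\qquad t\nmid m,\qquad m\equiv h(\pm s\pm t)\pmod{\gcd(k,N)}
\end{equation}
for some choice of signs. We set
\[
 \kappa=\kappa(\zeta)=\max\Big(-\omega(L,m)-\frac{\nu^2}{8g}\Big).
\]
The maximum is taken over admissible $(L,m)$ and odd $\nu$ with $0<\nu<g$ such that
\begin{equation}\label{condnu}
 \pm L\pm\nu\equiv2h\pmod{\gcd(K,g,N)}
\end{equation}
for some choice of signs, with the convention $\max\emptyset=-\infty$.
\end{definition}

\begin{theorem}\label{thmB}
For all $s,t,p$ and every root of unity $\zeta$, the following hold.
\begin{enumerate}
\item If $\kappa<0$, then $\cB=O(e^{-c_0/y})$ for some $c_0>0$. Hence $H(\zeta e^{-y})\sim H_\zeta(y)$, and the radial limit equals $H(\zeta)$.
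\item If $\kappa=0$, then $H(\zeta e^{-y})$ has a finite limit and an asymptotic power series in $y$, and this series differs from $H_\zeta(y)$.
\item If $\kappa>0$, then there are a constant $a\ne0$ and an integer $j\ge0$ such that
\[
 H(\zeta e^{-y})=a\,y^j\exp\Big(\frac{4\pi^2\kappa}{N^2y}\Big)\big(1+O(y)\big).
\]
\end{enumerate}
\end{theorem}

For example, the series of $\Sigma(2,5,9)$ tends to its value, with no factor $1/2$, when $5\mid N$ and $h\equiv\pm1\pmod5$. It tends to infinity at every other root of unity. The series of $\Sigma(2,11,351)$ has a finite limit at $\e(1/264)$ which differs from its value there. See Examples~\ref{ex1} and~\ref{ex2}.

For the trefoil with $p\ge2$ there is no exceptional root of unity, and this holds for all five families.

\begin{theorem}\label{thmC}
Let $p\ge2$ and $1\le i\le5$. At every root of unity there are $a\neq0$ and $j\ge0$ with
\[
 H_p^{(i)}(\zeta e^{-y})=a\,y^j\exp\Big(\frac{\pi^2(p-1)}{3(2p+1)N^2y}\Big)\big(1+O(y)\big).
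\]
\end{theorem}

Finally, the behaviour of \eqref{Poincare} characterizes the Poincar\'e sphere.

\begin{theorem}\label{thmD}
The following are equivalent.
\begin{enumerate}
\item $(s,t,p)=(2,3,1)$.
\item $H$ has a finite radial limit at every root of unity.
\item There are a root of unity $\zeta$, a Laurent polynomial $u$ and a constant $c\ne1$ such that $(H+u)(\zeta e^{-y})\sim c\,\big(H_\zeta(y)+u(\zeta e^{-y})\big)$.
\end{enumerate}
\end{theorem}

The expansion of $\cB$ can be computed in any given case, but we have no general formula for the position of its first non-zero term. In particular, we do not decide whether the limit always differs from the value when $\kappa=0$.

We now describe the closest earlier work. Mortenson~\cite{Mor} extended Matsusaka's splitting to all Hecke-type double sums of negative discriminant. Lovejoy, Osburn and Storzer~\cite{LOS} proved the conjectures of Hikami recorded in \cite{Mat}: they express the values of the $H_p^{(i)}$ at all roots of unity as limits of false theta functions. Their theorem concerns the terminating sums, whereas Theorem~\ref{thmC} concerns the functions in the disc. The link between $\tPhi_{(s,t,r)}$ and the WRT invariant is due to \cite{LZ,Hik05}. We include a direct proof of the last assertion of Theorem~\ref{thmA} because we need it to all orders.

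For $s=2$, Hikami and Lovejoy computed the $C_n$ and found the expansion \eqref{interp} in \cite{HL1}, and they gave Hecke-type formulas for the unified invariants of three families of surgeries in \cite{HL2}. The case $s=2$ of Proposition~\ref{diffeq} is due to Mortenson and Zwegers~\cite[Section~2]{MZ}, who solve the equation by telescoping a recursion for Fourier coefficients. We apply that idea to the Laplace transform of Beliakova, Blanchet and L\^e~\cite{BBL}.

Section~\ref{s2} studies the cyclotomic expansion as a holomorphic function and derives its difference equation. In Section~\ref{s3} we deduce Theorem~\ref{thmA}, compute the orders at a cusp of the modular coefficients of $\cB$, and prove the remaining theorems.

\section{Hecke-type formulas}\label{s2}

In this section we replace $q^n$ in \eqref{cyclotomic} by a variable $x$. The resulting function satisfies the recursion of the $J_n$ only up to an error term, which we express through Hecke-type double sums. We write $x^a=\e(az)$ for $a\in\frac12\Z$. The substitutions $x\mapsto qx$ and $x\mapsto1/x$ mean $z\mapsto z+\tau$ and $z\mapsto-z$, and ``odd'' and ``even'' refer to the latter.

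\subsection{The cyclotomic expansion in the unit disc}

Put $\hJ_n=(q^{n/2}-q^{-n/2})J_n$ for $n\ge1$, and extend it to an odd function of $n\in\Z$. With $\sigma=(s^2+t^2)/4k$, Morton's formula~\cite{Morton} takes the form
\begin{equation}\label{Morton}
 \hJ_n=q^{\sigma+\frac{k(n^2-1)}4}\Bigg(\sum_{\substack{a,b\ge0\\a+b=n-1}}-\sum_{\substack{a,b<0\\a+b=n-1}}\Bigg)
 \Big(q^{-\frac{(k(a-b)+t-s)^2}{4k}}-q^{-\frac{(k(a-b)+t+s)^2}{4k}}\Big).
\end{equation}
Thus $\hJ_n$ is a sum of $2|n|$ terms $\pm q^\alpha$ with $\alpha\ge-\frac12+\frac12(|n|-1)(k-s-t)\ge-\frac12$. For $\eps\in\{\pm1\}^2$ put $m_\eps=\eps_1t+\eps_2s$, and let
\[
 P(x)=-\sum_\eps\eps_1\eps_2\,q^{-m_\eps^2/4k}x^{m_\eps/2}.
\]
Comparing \eqref{Morton} for $n+1$ and $n-1$ leaves only the terms with $a-b=\pm n$. This gives Hikami's recursion~\cite{Hik04}
\begin{equation}\label{recursion}
 q^{-kn/2}\hJ_{n+1}-q^{kn/2}\hJ_{n-1}=q^\sigma P(q^n)\qquad(n\in\Z).
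\end{equation}

Define
\[
 f_n(x)=(x^{1/2}-x^{-1/2})(qx)_n(q/x)_n,\qquad f^{[\ell]}=\sum_{0\le n<\ell}C_nf_n,\qquad f=\sum_{n\ge0}C_nf_n .
\]
By \eqref{cyclotomic}, $f^{[\ell]}(q^n)=\hJ_n$ for $|n|\le\ell$. We also need $\eta=q^{1/24}(q)_\infty$ and the odd theta function
\[
 \vartheta(x)=\sum_{a\in\Z+\frac12}(-1)^{a-\frac12}q^{a^2/2}x^a=q^{1/8}(q)_\infty f_\infty(x),\qquad \vartheta(q^{\pm1}x)=-q^{-1/2}x^{\mp1}\vartheta(x).
\]

\begin{proposition}\label{convergence}
We have $C_n\in q^n(1+q\Z[q])$, and $C_n/q^n$ is bounded on compact subsets of the unit disc, uniformly in $n$. The series $f$ converges locally uniformly to an entire function of $z$, and
\begin{equation}\label{interp}
 f(x)=\frac{\vartheta(x)}{\eta^3}\sum_{n\in\Z}(-1)^nq^{n^2/2}\hJ_n\,\frac{q^n}{x-q^n}.
\end{equation}
\end{proposition}

\begin{proof}
The rational function $f^{[\ell]}/f_\ell$ of $x$ vanishes at $0$ and $\infty$. Its poles are simple and lie among the $q^n$ with $|n|\le\ell$. At these points, the product defining $f_\ell$ gives $x\,df_\ell/dx=(-1)^nq^{-n^2/2}(q)_{\ell+n}(q)_{\ell-n}$. By partial fractions,
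\begin{equation}\label{finiteinterp}
 \frac{f^{[\ell]}(x)}{f_\ell(x)}=\sum_{|n|\le\ell}\frac{(-1)^nq^{n^2/2}\hJ_n}{(q)_{\ell+n}(q)_{\ell-n}}\,\frac{q^n}{x-q^n}.
\end{equation}
Multiplying by $x$ and letting $x\to\infty$, we get
\[
 C_{\ell-1}=-q^\ell\sum_{|n|\le\ell}\frac{(-1)^nq^{n^2/2+n}\hJ_n}{(q)_{\ell+n}(q)_{\ell-n}}.
\]
The exponents in the $n$-th numerator are at least $(n+1)^2/2-1$, and the numerator for $n=-1$ is $1-q^{-1}$. This proves the claims on $C_n$, and hence the convergence of $f$. Letting $\ell\to\infty$ in \eqref{finiteinterp} gives \eqref{interp} by dominated convergence.
\end{proof}

\begin{remark}\label{othersign}
The series for $\Sigma(s,t,kp+1)$ is \eqref{defH} for the mirror knot, so $C_n(q)$ is replaced by $q^{-n(n+1)}C_n(1/q)$. The polynomial $W_n$ has constant term $1$ and degree at least $(n+1)(3n+2)/2$. The $n$-th term of that series therefore contains a monomial of degree at most $-n^2$ and one of degree at least $n^2/2$. So the series converges neither in $\Z((q))$ nor in $\Z((q^{-1}))$, and by Cauchy's inequality it converges uniformly on no circle about $0$.
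\end{remark}

\subsection{String functions}

For integers $L,m$ with $0<L<K$ and $L-m$ odd, put
\begin{equation}\label{string}
 c_{L,m}(\tau)=\frac1{\eta^3}\Bigg(\sum_{a,b\ge0}-\sum_{a,b<0}\Bigg)(-1)^{a+b}q^{\frac{(K(a+b)+L)^2}{4K}-\frac{(k(a-b)+m)^2}{4k}}.
\end{equation}
By \cite[Example~1.3]{HM}, this is the Kac--Peterson string function of $A_1^{(1)}$ of level $k$, with highest weight $L-1$ and weight $m$. We use the following facts from \cite{KP}; for the symmetries see also \cite[(3.4), (3.5)]{SW}.
\begin{gather}
 c_{L,m}=c_{L,-m}=c_{L,m+2k}=c_{K-L,k-m},\label{symm}\\
 c_{L,m}(-1/\tau)=\frac1{\sqrt{-i\tau kK}}\sum_{0<L'<K}\ \sum_{m'\bmod 2k}\sin\Big(\frac{\pi LL'}K\Big)\e\Big(\frac{mm'}{2k}\Big)c_{L',m'}(\tau).\label{Strans}
\end{gather}
Here and below $c_{L,m}=0$ if $L-m$ is even, and we extend $c_{L,m}$ to an odd $2K$-periodic function of $L$. From \eqref{string} we read off that
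\begin{equation}\label{leading}
 c_{L,m}\in q^{\omega(L,m)}(1+q\Z[[q]])\qquad(0<m<L<K,\ L-m\text{ odd}).
\end{equation}
The functions in Theorem~\ref{thmA} are
\begin{align}
 b_L&=c_{L,t-s}-c_{L,t+s}=-\frac12\sum_\eps\eps_1\eps_2\,c_{L,m_\eps},\label{defb}\\
 \psi_\mu&=\sum_{a\in\Z+\frac12}(-1)^{a+\mu-\frac12}q^{\frac{(ga+\mu)^2}{2g}}\qquad(\mu\in\Z).\label{defpsi}
\end{align}
Since $m_\eps\equiv k+1\pmod2$, we have $b_L=0$ unless $L\equiv K\pmod 2$. The function $\mu\mapsto\psi_\mu$ is odd and $g$-periodic.

\begin{lemma}\label{omega}
Let $0<m<L<K$ with $L-m$ odd. Then
\[
 \omega(L,m)\ge\omega(L,L-1)=-\frac{(K-2L)^2}{8kK}>-\frac18 .
\]
If $\omega(L,m)<0$ and $m\ne L-1$, then $L<K/6$.
\end{lemma}

\begin{proof}
The first claim is a direct calculation. If $m\ne L-1$, then $L>3$ and
\[
 8kK\,\omega(L,m)\ge8kK\,\omega(L,L-3)=-K^2+(12L-16)K-4L^2 .
\]
The right-hand side is concave in $K$. It equals $L(7L-16)$ at $K=L$ and $32L(L-3)$ at $K=6L$, so it is positive for $L<K\le6L$.
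\end{proof}

\subsection{A difference equation}

Let $(\cD u)(x)=x^{-k/2}u(qx)-x^{k/2}u(x/q)$.

\begin{proposition}\label{diffeq}
We have
\[
 q^{-\sigma}\cD f=P(x)+\vartheta(x)\sum_{|L|<K}b_L\,q^{-L^2/4K}x^{L/2}.
\]
\end{proposition}

\begin{proof}
The function $\cD f-q^\sigma P$ is even, and its exponents of $x$ lie in $\frac{k+1}2+\Z$. By \eqref{recursion} it vanishes for $z\in\Z\tau+\Z$. Hence, with $F=f/\vartheta$, the function
\[
 E(x):=\frac{\cD f-q^\sigma P}{\vartheta}=q^{-1/2}\big(x^{K/2}F(x/q)-x^{-K/2}F(qx)\big)-q^\sigma\frac{P}{\vartheta}
\]
is odd and entire in $z$.

We estimate $E$ on the circles $|x|=|q|^{1/2-j}$ as $j\to\infty$ through integers. There $\vartheta$ grows faster than any power of $|x|$, by its quasi-periodicity. Moreover $|x-q^n|\ge(1-|q|^{1/2})|x|$ for all $n$. Expanding $q^n/(x-q^n)$ in \eqref{interp} as a finite geometric series with remainder, we obtain
\[
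 F(x)=\sum_{1\le v<K/2}M_vx^{-v}+O(|x|^{-K/2}),\qquad M_v=\frac1{\eta^3}\sum_{n\in\Z}(-1)^{n-1}q^{n^2/2-nv}\hJ_n ,
\]
where we have replaced $n$ by $-n$ in $M_v$. Now insert \eqref{Morton}. For $n=a+b+1$ and $L=K-2v$ we have
\[
 \frac{Kn^2}4-nv=\frac{(K(a+b)+L)^2}{4K}-\frac{v^2}K .
\]
So \eqref{string} gives $M_v=q^{\sigma-k/4-v^2/K}b_L$, that is, $q^{v-1/2}M_v=q^{\sigma-L^2/4K}b_L$. Consequently
\[
 E(x)-q^\sigma\sum_{|L|<K}b_L\,q^{-L^2/4K}x^{L/2}
\]
is bounded on our circles. By Cauchy's inequality it contains no positive power of $x$. Being odd, it vanishes.
\end{proof}

\section{False theta functions}\label{s3}

We first show that false theta series with modular coefficients admit no hidden cancellation. We then derive the splitting, and reduce Theorem~\ref{thmB} to a computation with Gauss sums.

Fix $\gamma=\left(\begin{smallmatrix}h&*\\N&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ and write $\tau=\gamma\tau'$, so that $\tau'=-\frac dN+\frac{2\pi i}{N^2y}$ on our path. A component $F$ of a weakly holomorphic vector-valued modular form of weight $w$ has an expansion
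\[
 (N\tau'+d)^{-w}F(\gamma\tau')=\sum_\alpha F[\alpha]\,\e(\alpha\tau').
\]
For all the forms we consider, the exponents $\alpha$ are rational, bounded below, and of bounded denominator. We write $\ord F$ for the least $\alpha$ with $F[\alpha]\ne0$, and put $\ord0=\infty$. The weights of $\eta$, $\psi_\mu$ and $b_L$ are $\frac12$, $\frac12$ and $-\frac12$.

\subsection{Asymptotic expansions}

By a \emph{false theta series} we mean a series $\Psi=\sum_{n\ge1}C(n)q^{An^2}$ with $A\in\Q_{>0}$ and $C$ an odd periodic function on $\Z$.

\begin{lemma}\label{unique}
A false theta series has an asymptotic power series in $y$. If the difference of two false theta series has the same expansion as a finite linear combination of powers $q^\alpha$ with $\alpha\in\Q$, then the two series are equal. In particular, a non-zero false theta series has a non-zero expansion.
\end{lemma}

\begin{proof}
The function $C'(n)=C(n)\e(An^2h/N)$ is odd and periodic, so it has mean zero. For such functions, the proposition in \cite[Section~3]{LZ} states that
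\[
 \sum_{n\ge1}C'(n)e^{-An^2y}\sim\sum_{j\ge0}L(-2j,C')\frac{(-Ay)^j}{j!},\qquad
 \sum_{n\ge1}C'(n)e^{-nz}\sim\sum_{j\ge0}L(-j,C')\frac{(-z)^j}{j!},
\]
where $L(\cdot,C')$ is the continued Dirichlet series of $C'$. The second sum is a rational function of $e^{-z}$, regular at $z=0$, and it is even because $C'$ is odd. Therefore the linear map $y^j\mapsto(-1)^jj!\,z^{2j}/(2j)!$ sends the expansion of $\Psi$ to the Taylor series of
\[
 \Lambda_\Psi(z)=\sum_{n\ge1}C'(n)e^{-\sqrt A\,nz}.
\]
It sends $e^{-\alpha y}$ to $\cosh(\sqrt\alpha\,z)$. Under the hypothesis, $\Lambda_{\Psi_1}-\Lambda_{\Psi_2}$ is thus a finite combination of functions $\cosh(\sqrt\alpha\,z)$ for all $z>0$. Such a combination tends to $0$ as $z\to+\infty$ only if it vanishes. So $\Lambda_{\Psi_1}=\Lambda_{\Psi_2}$, and uniqueness of Dirichlet series gives $\Psi_1=\Psi_2$.
\end{proof}

\begin{lemma}\label{mixed}
Let $(F_v)_{v\in\Z}$ be a periodic sequence of forms of weight $0$ as above, and suppose that $\Omega=\min_v\ord F_v$ is finite. Let $A\in\Q_{>0}$ and $\delta\in\Q$ with $2\delta\notin\Z$. Then for some $c_0>0$,
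\[
 \sum_{v\in\Z}\sgn(v+\delta)F_v(\tau)q^{A(v+\delta)^2}=\e\Big(-\frac{\Omega d}N\Big)\exp\Big(-\frac{4\pi^2\Omega}{N^2y}\Big)\big(\Psi+O(e^{-c_0/y})\big),
\]
where $\Psi=\sum_v\sgn(v+\delta)F_v[\Omega]\,q^{A(v+\delta)^2}$ is a false theta series with non-zero expansion.
\end{lemma}

\begin{proof}
There are only finitely many distinct $F_v$, and $\sum_v|q|^{A(v+\delta)^2}=O(y^{-1/2})$. This gives the estimate. Let $B$ be the denominator of $\delta$. The progressions $B(\Z+\delta)$ and $-B(\Z+\delta)$ are disjoint because $2\delta\notin\Z$. So we may define an odd periodic function by $C(\pm B(v+\delta))=\pm F_v[\Omega]$, and $C(n)=0$ elsewhere. Then $C\ne0$ and $\Psi=\sum_{n\ge1}C(n)q^{An^2/B^2}$. Now apply Lemma~\ref{unique}.
\end{proof}

\subsection{False theta decompositions for torus knots}

Let $u=\sum_{a\in\frac12\Z}u_ax^a$ be entire in $z$. For $\lambda\in\Z$ put
\[
 \cL_\lambda u=\sum_au_aq^{pa^2+\lambda a},\qquad
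 \cT u=\sum_{\lambda\equiv r-1\ (2r)}\sgn(\lambda)\,q^{k\lambda^2/4r}\cL_\lambda u .
\]
The $u_a$ are bounded, and the form $Q(\lambda,a)=\frac{k}{4r}\lambda^2+\lambda a+pa^2$ is positive definite since $kp>r$. So the double series $\cT u$ converges absolutely.

\begin{lemma}\label{telescope}
We have $\cT\cD u=2q^{k/4+k/4r}\cL_{-1}u$. In particular, $q^\Delta W_n=\frac12q^{-\sigma}\cT\cD f_n$.
\end{lemma}

\begin{proof}
Put $w_\lambda=q^{k\lambda^2/4r}\cL_\lambda u$, which tends to $0$ as $\lambda\to\pm\infty$. From $r=kp-1$ we get $Q(\lambda,a\mp\frac k2)\pm a=\frac k4+Q(\lambda\mp r,a)$. Hence
\[
 q^{k\lambda^2/4r}\cL_\lambda\cD u=q^{k/4}(w_{\lambda-r}-w_{\lambda+r}).
\]
The sum over $\lambda=r-1,3r-1,\dots$ telescopes to $q^{k/4}w_{-1}$, and the sum over $\lambda=-r-1,-3r-1,\dots$ to $-q^{k/4}w_{-1}$. This proves the first claim.

The $q$-binomial theorem and the Bailey chain identity \cite[Proposition~2.8]{Mat} give, respectively,
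\begin{align}
 f_n&=\sum_{j=-n-1}^n(-1)^jq^{j(j+1)/2}\qbin{2n+1}{n-j}x^{j+1/2},\notag\\
 W_n&=\sum_{j=-n-1}^n(-1)^jq^{(p+\frac12)j^2+(p-\frac12)j}\qbin{2n+1}{n-j}.\label{Wn}
\end{align}
Thus $W_n=q^{1/2-p/4}\cL_{-1}f_n$. The second claim follows since $\Delta=\frac k4+\frac k{4r}+\frac p4-\frac12-\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By \eqref{Wn}, the $W_n$ are uniformly bounded on compact subsets of the disc. So Proposition~\ref{convergence} gives the convergence of $H$. The Fourier coefficients of $f^{[\ell]}$ tend uniformly to those of $f$, whence $q^\Delta H=\frac12q^{-\sigma}\cT\cD f$ by Lemma~\ref{telescope}. We apply $\cT$ to the two terms of Proposition~\ref{diffeq}.

\emph{The first term.} Since $Q(\lambda,\frac m2)-\frac{m^2}{4k}=\frac{(k\lambda+rm)^2}{4kr}$, we have
\[
 \cT P=-\sum_\eps\ \sum_{\lambda\equiv r-1\ (2r)}\eps_1\eps_2\sgn(\lambda)\,q^{\frac{(k\lambda+rm_\eps)^2}{4kr}}.
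\]
The integers $n=k\lambda+rm_\eps$ fill the four classes with $\eps_3=-1$ in the definition of $\chi$, and $\chi(n)=\eps_1\eps_2$. Their negatives fill the other four classes. If $\frac1s+\frac1t+\frac1r<1$, then $|k\lambda|\ge k(r-1)>r(s+t)$. Hence $\sgn\lambda=\sgn n$, and $\cT P=-\tPhi_{(s,t,r)}$. Otherwise $(s,t,r)=(2,3,5)$. The signs then differ only for $(\lambda,m_\eps)=(4,-5)$, which adds $-2q^{1/120}$. In both cases $\cT P=\cA$.

\emph{The second term.} Using $kg=2r+K$ and $pK=r+g$, one checks that
\[
 Q\Big(\lambda,a+\frac L2\Big)+\frac{a^2}2-\frac{L^2}{4K}=\frac{(ga+pL+\lambda)^2}{2g}+\frac{(K\lambda+rL)^2}{4Kgr}.
\]
So the second term contributes
\[
 \sum_{\lambda\equiv r-1\ (2r)}\ \sum_{\substack{|L|<K\\L\equiv K\ (2)}}\sgn(\lambda)\,b_L\,q^{\frac{(K\lambda+rL)^2}{4Kgr}}\sum_{a\in\Z+\frac12}(-1)^{a-\frac12}q^{\frac{(ga+pL+\lambda)^2}{2g}}.
\]
Write $\lambda=rj-1$ with $j$ odd, and put $2v=Kj+L$. Then $v$ runs once through the integers not divisible by $K$, and
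\[
 \sgn\lambda=\sgn v,\quad K\lambda+rL=2rv-K,\quad b_L=-b_{K-2v},\quad pL+\lambda=g(v-j)-(v+1).
\]
The substitution $a\mapsto j-v-a$ turns the inner sum into $-\psi_{v+1}$. As $b_{K-2v}=0$ for $K\mid v$, the contribution is $\cB$.

\emph{The expansion of the first half.} We truncate the series, in the spirit of \cite{Zagier}. Put $E_\ell=q^{-\sigma}\cD f^{[\ell]}-P$. By Lemma~\ref{telescope},
\begin{equation}\label{truncation}
 q^\Delta\sum_{n<\ell}C_nW_n-\tfrac12\cA=\tfrac12\cT E_\ell .
\end{equation}
The Laurent polynomial $q^\sigma x^{(k+1)/2}E_\ell\in\Z[q^{\pm1/2},x^{\pm1}]$ vanishes at $x=q^n$ for $|n|<\ell$, by \eqref{recursion}. So it is divisible by $\prod_{|n|<\ell}(x-q^n)$. The product of any $N$ consecutive factors is congruent to $x^N-1$ modulo $y$. Hence, with $j=\lfloor(2\ell-1)/N\rfloor$, the function $E_\ell$ is a finite sum of terms $x^a(x^N-1)^i$ with $0\le i\le j$ and coefficients $O(y^{j-i})$. Now
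\[
 \cT\big(x^a(x^N-1)^i\big)=\sum_{\lambda\equiv r-1\ (2r)}\sgn(\lambda)\sum_{n=0}^i(-1)^{i-n}\binom in q^{Q(\lambda,a+Nn)}.
\]
Since $Q(\lambda,a+Nn)-Q(\lambda,a)\in N\Z$, the inner sum is a root of unity times the $i$-th difference, with step $N\sqrt y$, of the Gaussian $e^{-Q(\sqrt y\lambda,\,\cdot\,)}$ at $\sqrt y\,a$. It is therefore $O(y^{i/2}e^{-c_0y\lambda^2})$ for some $c_0>0$. Summing over $\lambda$, we see that \eqref{truncation} is $O(y^{(j-1)/2})$. As $\ell$ is arbitrary, $\frac12q^{-\Delta}\cA\sim H_\zeta(y)$.
\end{proof}

\subsection{Orders at a cusp}

By Lemma~\ref{mixed}, the size of $\cB$ will be determined by
\[
 \Omega=\min_{v\in\Z}\,(\ord b_{K-2v}+\ord\psi_{v+1}).
\]
We now compare $\Omega$ with $\kappa$. Write $N_M=\gcd(M,N)$, and put $D=\gcd(K,g,N)$, which is odd.

\begin{lemma}\label{ordpsi}
If $g\nmid\mu$, then $\ord\psi_\mu=\nu^2/8g$, where $\nu$ is the least positive odd integer with $\nu\equiv\pm2h\mu\pmod{N_g}$. Moreover $\nu<g$.
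\end{lemma}

\begin{proof}
The classical transformation law of $\vartheta$ implies that
\[
 \Theta(z,\tau)=(\im\tau)^{1/4}e^{-\pi(\im z)^2/\im\tau}\,|\vartheta|
\]
is invariant under $(z,\tau)\mapsto\big(\frac z{c\tau+d},\frac{a\tau+b}{c\tau+d}\big)$ for all elements of $\mathrm{SL}_2(\Z)$. For real $(\alpha,\beta)\notin\Z^2$, the series for $\vartheta$ shows that
\[
 \Theta(\alpha\tau+\beta,\tau)\asymp(\im\tau)^{1/4}e^{-\pi(\{\alpha\}-\frac12)^2\im\tau}\qquad(\im\tau\to\infty).
\]
Choose $\gamma_1=\left(\begin{smallmatrix}a&b\\ *&*\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ with first column $(gh/N_g,N/N_g)$, and write $g\tau=\gamma_1\tau_1$. On our path $\im\tau_1=(N_g^2/g)\im\tau'$, and
\[
 (g\im\tau)^{1/4}|\psi_\mu(\tau)|=\Theta(\mu\tau,g\tau)=\Theta\big(\tfrac\mu g(a\tau_1+b),\tau_1\big).
\]
Here $\frac\mu g(a,b)\notin\Z^2$. Hence $\ord\psi_\mu=(2N_g\{h\mu/N_g\}-N_g)^2/8g$. The integer in parentheses is odd, congruent to $2h\mu$ modulo $N_g$, and at most $N_g$ in absolute value. So it equals $\pm\nu$. Finally, $\nu=g$ would force $N_g=g$ and $g\mid\mu$.
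\end{proof}

For $M\ge1$, let $\rho_M$ be the Weil representation on $\mathbb C[\Z/2M\Z]$. It is unitary, and the standard generators $T$ and $S$ act by the matrices $\mathrm{diag}(\e(n^2/4M))$ and $(2Mi)^{-1/2}(\e(-nn'/2M))$. The matrix of $\gamma$ is given by the classical formula \cite[Proposition~1.6]{Shintani}
\begin{equation}\label{Weil}
 \rho_M(n,n')=\frac1{\sqrt{2MNi}}\sum_{\substack{j\bmod 2MN\\ j\equiv n\ (2M)}}\e\Big(\frac{hj^2-2jn'+dn'^2}{4MN}\Big).
\end{equation}

\begin{lemma}\label{Gauss}
We have $\rho_M(n,n')\ne0$ if and only if $n'\equiv h(n+MN/N_{2M})\pmod{N_{2M}}$. Moreover, for $u\in\Z$,
\begin{align}
 \rho_M(n+Nu,n')&=\e\Big(\frac{u(2hn+hNu-2n')}{4M}\Big)\rho_M(n,n'),\label{shift1}\\
 \rho_M(n,n'+Nu)&=\e\Big(\frac{u(2dn'+dNu-2n)}{4M}\Big)\rho_M(n,n').\label{shift2}
\end{align}
\end{lemma}

\begin{proof}
Up to a non-zero factor, \eqref{Weil} is $\sum_{w\bmod N}\phi(w)$ with $\phi(w)=\e\big((hMw^2+(hn-n')w)/N\big)$. The squared modulus of this sum is $N\sum\phi(w)$, where $w$ now runs over the subgroup defined by $N\mid2Mw$. On this subgroup $\phi$ is a character. So the sum is non-zero exactly when $\phi$ is $1$ at the generator $N/N_{2M}$, and this is the stated congruence. Formula \eqref{shift1} follows from \eqref{Weil} by the substitution $j\mapsto j+Nu$, and \eqref{shift2} holds term by term.
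\end{proof}

\begin{lemma}\label{support}
Put $X(m)=\sum_\eps\eps_1\eps_2\,\rho_k(m_\eps,m)$. Then $X$ is even, and $X(m)\ne0$ or $X(k-m)\ne0$ if and only if $m$ satisfies \eqref{condm}.
\end{lemma}

\begin{proof}
If $w^2\equiv1\pmod{4k}$, then multiplication by $w$ commutes with $\rho_k(S)$ and $\rho_k(T)$, so $\rho_k(wn,wn')=\rho_k(n,n')$. Taking $w=-1$ shows that $X$ is even. Next take $w\equiv-1\pmod{2s}$ and $w\equiv1\pmod{2t}$. Modulo $2k$, this $w$ fixes $s$ and negates $t$. Hence $X(m)=0$ if $s\mid m$, and likewise if $t\mid m$.

Suppose now that $s\nmid m$, $t\nmid m$, and $\rho_k(m_\eps,m)\ne0$ for some $\eps$. We claim that $X(m)\ne0$. By Lemma~\ref{Gauss}, the term indexed by $m_\eps-2\eps_1t$ is non-zero exactly when $N_{2k}\mid2t$, and the term indexed by $m_\eps-2\eps_2s$ exactly when $N_{2k}\mid2s$. Since $\gcd(m_\eps,k)=1$, the term indexed by $-m_\eps$ is non-zero exactly when $N_{2k}\mid2$, that is, when both conditions hold.

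If $N_{2k}\mid2t$, choose $u_1$ with $Nu_1\equiv-2\eps_1t\pmod{2k}$. The factor in \eqref{shift1} is then
\[
 z_1=\e(u_1Y/2k),\qquad Y=h(m_\eps+Nu_1/2)-m\equiv-m\pmod s .
\]
So $z_1^N=\e(\eps_1m/s)$, and $z_1\ne1$. If $N_{2k}\mid2s$, we get $u_2$ and $z_2\ne1$ in the same way. If both conditions hold, we may take $u_1=-\eps_1tu$ and $u_2=-\eps_2su$ with $Nu\equiv2\pmod{2k}$. The factor for $u_1+u_2$ is then $z_1z_2\,\e(\pm hNu^2/2)=z_1z_2$. Thus $X(m)$ is $\pm\rho_k(m_\eps,m)$ times one of $1$, $1-z_1$, $1-z_2$, $(1-z_1)(1-z_2)$. This proves the claim.

Finally, $X(k-m)=X(m+k)$. By Lemma~\ref{Gauss}, one of $\rho_k(m_\eps,m)$ and $\rho_k(m_\eps,m+k)$ is non-zero if and only if $m-hm_\eps\in k\Z+N_{2k}\Z=N_k\Z$.
\end{proof}

Formulas \eqref{string} and \eqref{Strans} say that the vector $(\eta^3c_{L,m})$ is modular of weight $1$ for $\rho_K\otimes\overline{\rho_k}$. Let $\beta_L(\alpha)$ be the coefficient of $q^\alpha$ in $\sum_{0<m<k}\overline{X(m)}\,c_{L,m}$. By \eqref{defb}, \eqref{symm} and Lemma~\ref{support}, there is a constant $\xi$ of modulus $1$ such that
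\begin{equation}\label{btrans}
 b_L[\alpha]=\xi\sum_{L'\bmod 2K}\rho_K(L,L')\,\beta_{L'}(\alpha),\qquad
 \beta_{L'}(\alpha)=\bar\xi\sum_{L\bmod 2K}\overline{\rho_K(L,L')}\,b_L[\alpha].
\end{equation}
By Lemma~\ref{Gauss}, only pairs with $L'\equiv hL\pmod D$ contribute to these sums.

\begin{lemma}\label{polar}
Let $\alpha<0$, and let $Z_\alpha$ be the image in $\Z/K\Z$ of $\{L':\beta_{L'}(\alpha)\ne0\}$.
\begin{enumerate}
\item $Z_\alpha$ consists of the classes $\pm L$ with $(L,m)$ admissible and $\omega(L,m)=\alpha$.
\item $Z_\alpha$ contains no coset of a non-trivial subgroup of odd order.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $0<L'<K$, and let $0<m<k$ with $L'-m$ odd. By \eqref{symm} and \eqref{leading}, the leading exponent of $c_{L',m}$ is $\omega(L',m)$ for $m\le L'-1$, and $\omega(K-L',k-m)$ for $m\ge L'-1$. By Lemma~\ref{omega}, no other exponent of $c_{L',m}$ is negative.

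On each of the two ranges, the leading exponent is strictly monotone in $m$. It cannot be negative both for some $m<L'-1$ and for some $m>L'-1$, because Lemma~\ref{omega} would give $L'<K/6$ and $K-L'<K/6$. So for fixed $L'$ the negative exponents are distinct. Hence $\beta_{L'}(\alpha)\ne0$ if and only if some $c_{L',m}$ with $X(m)\neq0$ has leading exponent $\alpha$. The claim now follows from Lemma~\ref{support}, the symmetry $c_{L,m}=c_{K-L,k-m}$, and $\beta_{-L'}=-\beta_{L'}$.

(2) Such a coset $Y$ has spacing at most $K/3$, so at least two of its elements have representatives in $[K/6,5K/6]$. By (1) and Lemma~\ref{omega}, every such representative $L$ satisfies $(K-2L)^2=-8kK\alpha>0$. The two elements are therefore negatives of each other, and $Y=-Y$. Since $Y$ has odd cardinality, it contains $0$ or $K/2$. The first is excluded by (1), and the second by the equation just found.
\end{proof}

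\begin{proposition}\label{order}
If one of the numbers $-\Omega$ and $\kappa$ is non-negative, then they are equal.
\end{proposition}

\begin{proof}
Suppose that $\Omega\le0$, and let $v$ attain the minimum. Then $g\nmid v+1$, and $\ord\psi_{v+1}=\nu^2/8g$ with $\nu\equiv\pm2h(v+1)\pmod D$ and $\nu<g$. So $\alpha=\ord b_{K-2v}$ is negative. By \eqref{btrans} and Lemma~\ref{polar}, there is an admissible pair with $\omega(L,m)=\alpha$ and $\pm L\equiv-2hv\pmod D$. Then \eqref{condnu} holds, and $\kappa\ge-\Omega$.

It remains to show that $\kappa\ge0$ implies $-\Omega\ge\kappa$. Let $(L,m,\nu)$ attain $\kappa$, and put $\alpha=\omega(L,m)<0$. Every class modulo $D$ contains an odd integer in $[-D,D]$, so $\nu\le D$ by maximality. By Lemma~\ref{polar} and \eqref{condnu}, there are $L'$ and $\nu'=\pm\nu$ with $\beta_{L'}(\alpha)\ne0$ and $L'+\nu'\equiv2h\pmod D$. By \eqref{btrans}, the set
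\[
 V=\{v\in\Z:\ b_{K-2v}[\alpha]\ne0,\ -2hv\equiv L'\ (\mathrm{mod}\ D)\}
\]
is non-empty. It is stable under translation by $K$, and its elements satisfy $2h(v+1)\equiv\nu'\pmod D$. By Lemma~\ref{ordpsi}, it suffices to find $v\in V$ with
\[
 2h(v+1)\equiv\nu'\pmod{N_g}\qquad\text{and}\qquad g\nmid v+1 .
\]
Since $D=\gcd(K,N_g)$, the first condition can be met by a translation. It implies the second unless $N_g\mid\nu$.

So assume $N_g\mid\nu$. Then $\nu=D=N_g<g$, and every $v\in V$ meets the first condition. Suppose that $g\mid v+1$ for all $v\in V$. Then $g\mid K$. For any $L''\equiv L'\pmod D$, the sum for $\beta_{L''}(\alpha)$ in \eqref{btrans} then involves only indices $K-2v\equiv2\pmod g$. For $M=K$ and $u=2K/g$, the factor in \eqref{shift2} depends on the first index only modulo $g$. Hence
\[
 |\beta_{L''+2KN/g}(\alpha)|=|\beta_{L''}(\alpha)| .
\]
Thus $Z_\alpha$ contains a coset of the subgroup generated by $2KN/g$, which has odd order $g/N_g>1$. This contradicts Lemma~\ref{polar}.
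\end{proof}

\subsection{Limit values}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The series $\cB$ has the form in Lemma~\ref{mixed}, with
\[
 F_v=b_{K-2v}\psi_{v+1},\qquad A=\frac r{Kg},\qquad \delta=-\frac K{2r}\in(-1,0).
\]
Indeed $F_0=0$, and $2\delta\notin\Z$ because $K=r$ would mean $k(p-1)=3$. If $\kappa<0$, then $\Omega>0$ by Proposition~\ref{order}, so $\cB$ is exponentially small. If $\kappa\ge0$, then $\Omega=-\kappa$, so $e^{-4\pi^2\kappa/(N^2y)}\cB$ is asymptotic to a non-zero power series in $y$. Theorem~\ref{thmA} now gives all three statements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Here $r=6p-1$. For $i=1,\dots,5$, let $(m_1,m_2)$ be $(g,5)$, $(1,1)$, $(g+2,3)$, $(g,1)$, $(1,3)$, respectively. Define $\mu_1,\mu_2$ by $g\mu_1+2\mu_2=m_1/2$ and $2\mu_1+3\mu_2=m_2/2$. By \cite[Theorem~3.15]{Mat}, for $p\ge2$ the series $H_p^{(i)}$ is a rational power of $q$ times
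\[
 \frac1{2\eta}\sum_{a,b\in\Z}(-1)^{a+b}\big(\sgn(a+\mu_1)+\sgn(b+\mu_2)\big)q^{R(a,b)},
\]
where
\[
 R(a,b)=\frac{(3b+2a+m_2/2)^2}6+\frac{r(a+\mu_1)^2}6=\frac{(ga+2b+m_1/2)^2}{2g}+\frac{r(b+\mu_2)^2}{2g}.
\]
In the part containing $\sgn(a+\mu_1)$, the sum over $b$ produces $0$ or $\pm\eta$ by the pentagonal number theorem. So this part is $O(y^{-1/2})$. In the other part we sum over $a$ and obtain
\[
 \pm\frac12\sum_{b\in\Z}\sgn(b+\mu_2)\,(-1)^b\,\frac{\psi_{2b+(m_1-g)/2}}{\eta}\,q^{\frac{r(b+\mu_2)^2}{2g}}.
\]
The five values of $2r\mu_2$ are $r+4$, $2p-1$, $2p-3$, $-2p-1$, $r+2$, so $2\mu_2\notin\Z$. The index of $\psi$ runs through all classes modulo $g$. By Lemma~\ref{ordpsi}, the least order of the coefficients is therefore $\frac1{8g}-\frac1{24}=-\frac{p-1}{12g}$. Lemma~\ref{mixed} completes the proof.
\end{proof}

\begin{example}\label{ex1}
For $\Sigma(2,5,9)$ we have $(k,K,g)=(10,12,3)$, so $\nu=1$ and $m\in\{1,3,7,9\}$. By Lemma~\ref{omega}, the only negative values of $\omega$ are
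\[
 \omega(2,1)=\omega(10,9)=-\tfrac1{15},\qquad \omega(4,3)=\omega(8,7)=-\tfrac1{60}.
\]
If $5\mid N$ and $h\equiv\pm1\pmod5$, then \eqref{condm} excludes $m=1,9$, and $\kappa\le\frac1{60}-\frac1{24}<0$. In all other cases $(2,1)$ is admissible and satisfies \eqref{condnu}, so $\kappa=\frac1{15}-\frac1{24}=\frac1{40}$. In particular, the existence of the radial limit is not invariant under Galois conjugation of $\zeta$.
\end{example}

\begin{example}\label{ex2}
For $\Sigma(2,11,351)$ we have $(k,K,g)=(22,24,33)$. Take $\zeta=\e(1/264)$ and $\gamma=\left(\begin{smallmatrix}1&0\\264&1\end{smallmatrix}\right)$. By Lemma~\ref{support}, only odd $m$ and even $L'$ occur in the expansion of $b_L$ at the cusp $0$. So the exponents of $F_v=b_{K-2v}\psi_{v+1}$ at that cusp lie in $\frac1{264}\Z$. Hence $F_v$ is invariant under $\gamma$, and the $F_v[\alpha]$ are its ordinary Fourier coefficients.

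By Lemma~\ref{omega}, $b_{K-2v}$ has a negative exponent only for $v\equiv\pm7\pmod{12}$, and it then begins with $\pm q^{-1/264}$. The function $\psi_\mu$ begins with $\pm q^{1/264}$ for $\mu\equiv\pm17\pmod{33}$, and has only larger exponents otherwise. So $\Omega=\kappa=0$. Moreover $F_v[0]$ is $1$ for $v\equiv-17\pmod{132}$ and $0$ otherwise. With $v=-17-132j$, Lemma~\ref{mixed} gives
\[
 q^{-\Delta}\cB=-q^{121}\Big(\sum_{j\ge0}-\sum_{j<0}\Big)q^{7722j^2+1993j}+O(e^{-c_0/y}).
\]
At $q=\zeta$ the summand is $i^{j^2}\zeta^{145j}$. By the proof of Lemma~\ref{unique}, the limit is the corresponding Abel sum. Therefore
\[
 \lim_{y\to0+}H(\zeta e^{-y})-H(\zeta)=-\zeta^{121}\,\frac{1+i\zeta^{145}}{1-\zeta^{26}}\ne0 .
\]
\end{example}

\subsection{The factor $1/2$, revisited}

Example~\ref{ex2} shows that a finite jump at a root of unity is not peculiar to the Poincar\'e sphere. We finish by showing that a constant ratio is.

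\begin{proof}[Proof of Theorem~\ref{thmD}]
Assume (1). Hikami's identity for \eqref{Poincare} says that $H+q^{-1}=-q^{-121/120}\tPhi_{(2,3,5)}$. Lemma~\ref{unique} gives (2), and Theorem~\ref{thmA} gives (3) with $u=q^{-1}$ and $c=2$.

Assume (2). For $\zeta=1$, the triple $(L,m,\nu)=(2,1,1)$ shows that
\[
 \kappa(1)\ge\frac{(k-2)^2}{8kK}-\frac1{8g}=\frac{(k-1)(k-6)}{12kK}+\frac{p-1}{12g}.
\]
By Theorem~\ref{thmB} we have $\kappa(1)\le0$. Hence $k=6$ and $p=1$.

Assume (3). By Theorem~\ref{thmA}, $\cB$ has the same expansion as $(c-1)(\cA+2q^\Delta u)$. In particular $\cB$ is bounded, so $\Omega\ge0$. By Lemma~\ref{mixed}, $\cB$ differs by an exponentially small function from a false theta series $\Psi$, possibly zero, whose exponents have the form $(2rv-K)^2/(4Kgr)$. Lemma~\ref{unique} gives $\Psi=(1-c)\tPhi_{(s,t,r)}$.

Put $R=\sqrt{kKg}=\sqrt{K(K+2r)}$. Comparing exponents, we find that $Rn/k\in\pm K+2r\Z$ whenever $\chi(n)\ne0$. Apply this to the two integers $n=kr+r(s+t)\pm k$ and subtract. This gives $R=jr+K$, $R=jr$ or $R=jr-K$ for some integer $j$.

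The first case is impossible because $K<R<K+r$. The second gives $(K+r)^2=(j^2+1)r^2$ with $j\ge1$, which is also impossible. The third gives $j\ge1$ and
\[
 j^2r=2(j+1)K .
\]
Since $K<2r$, we have $j\le4$. Reduction modulo $k$ gives $k\mid(j+2)^2$. As $k=st$ is not a prime power, $j=4$. Then $8r=5K$, that is, $k(8p-5)=18$. Hence $k=6$ and $p=1$.
\end{proof}

\end{document}
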